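# The reduced Gutzwiller formula by a triangular change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Cassanas's Gutzwiller formula for a Hamiltonian with a finite symmetry group. It yields the complete asymptotic expansion, and it covers non-free actions and clean flows. Cutting the propagator into short steps turns the trace into one oscillatory integral with a real phase. We then take the jumps of a broken trajectory as coordinates. In these coordinates the gradient of the phase is triangular, and the Jacobian of the change of variables cancels the WKB amplitude.

## 1. Statements

Let $G\subset GL(d,\mathbb R)$ be a finite group. It acts on $\mathbb R^{2d}$ by $M_g(x,\xi)=(gx,{}^tg^{-1}\xi)$. Since $|\det g|=1$, it acts unitarily on $L^2(\mathbb R^d)$ by $\tilde M_gu(x)=u(g^{-1}x)$. Our hypotheses are those of [Ca].

* $H\in C^\infty(\mathbb R^{2d};\mathbb R)$ is $G$-invariant and bounded below. It satisfies $|\partial^\alpha H|\le C_\alpha\langle H\rangle$ and $\langle H(z)\rangle\le C\langle H(z')\rangle\langle z-z'\rangle^{C}$.
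* $K=H^{-1}([E-\delta,E+\delta])$ is compact, and $\nabla H\neq0$ on $\Sigma_E=H^{-1}(E)$.
* $\psi\in C_c^\infty(]E-\delta,E+\delta[)$, and $\hat f(t)=\int e^{-it\lambda}f(\lambda)\,d\lambda$ belongs to $C_c^\infty(]-t_*,t_*[)$ for some $t_*>0$.

Let $\hat H$ be the semiclassical Weyl quantization of $H$, and put $U(t)=e^{-it\hat H/h}$. Let $\Phi_t(z)=(q_t,p_t)$ be the flow of $J\nabla H$, where $J(x,\xi)=(\xi,-x)$. Both evolutions commute with $G$.

For an irreducible character $\chi$ of degree $d_\chi$, let $\hat H_\chi$ be the restriction of $\hat H$ to the range of the orthogonal projector $\frac{d_\chi}{|G|}\sum_g\overline{\chi(g)}\tilde M_g$. Then

$$
\mathcal G_\chi(h):=\operatorname{Tr}\Big(\psi(\hat H_\chi)f\big(\tfrac{E-\hat H_\chi}{h}\big)\Big)=\frac{d_\chi}{|G|}\sum_{g\in G}\overline{\chi(g)}\,I_g(h),
\qquad
I_g(h):=\operatorname{Tr}\Big(\tilde M_g\,\psi(\hat H)f\big(\tfrac{E-\hat H}{h}\big)\Big).
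\tag{1}
$$

Call $(\gamma,g,t)$ a *closed triple* if $\gamma\subset\Sigma_E$ is an orbit, $g\in G$, $0\ne t\in\operatorname{supp}\hat f$, and $M_g\Phi_tz=z$ for one, hence every, $z\in\gamma$. Since $g$ has finite order, $\gamma$ is periodic. Let $T_\gamma$ be its primitive period, and put $S_\gamma(t)=\int_0^tp_s\cdot\dot q_s\,ds$.

The differential of $M_g\Phi_t$ at $z$ induces the linearized Poincaré map $P_{\gamma,g,t}$ on $T_z\Sigma_E/\mathbb RJ\nabla H(z)$. Its conjugacy class does not depend on $z\in\gamma$.

**Theorem 1** ([Ca, Theorems 4.7 and 1.1]). *Suppose that $0\notin\operatorname{supp}\hat f$.*

**(a)** *Assume $\det(P_{\gamma,g,t}-I)\ne0$ for every closed triple. Then there are finitely many closed triples, and modulo $O(h^\infty)$,*

$$
\mathcal G_\chi(h)\sim\frac{d_\chi}{|G|}\sum_{(\gamma,g,t)}\overline{\chi(g)}\,e^{iS_\gamma(t)/h}\sum_{k\ge0}h^k\,d_k^{\gamma,g,t}(\hat f).
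$$

*Each $d_k^{\gamma,g,t}$ is a distribution supported in $\{t\}$, and*

$$
d_0^{\gamma,g,t}(\hat f)=\frac{\psi(E)\,T_\gamma\,e^{i\frac\pi2\sigma_{\gamma,g,t}}}{2\pi\,|\det(P_{\gamma,g,t}-I)|^{1/2}}\,\hat f(t),\qquad \sigma_{\gamma,g,t}\in\mathbb Z .
$$

**(b)** *Let $G$ act freely on $\Sigma_E$. For a periodic orbit $\bar\gamma$ of $\Sigma_E/G$, let $T_{\bar\gamma}$ be its primitive period and $P_{\bar\gamma}$ its linearized Poincaré map. Choose a lift $\gamma$, put $S_{\bar\gamma}=S_\gamma(T_{\bar\gamma})$, and define $g_\gamma$ by $M_{g_\gamma}\Phi_{T_{\bar\gamma}}=\mathrm{id}$ on $\gamma$. Assume $\det(P_{\bar\gamma}^n-I)\neq0$ whenever $nT_{\bar\gamma}\in\operatorname{supp}\hat f$. Then the expansion in (a) holds, and*

$$
\mathcal G_\chi(h)=d_\chi\psi(E)\sum_{\bar\gamma}\ \sum_{n:\,nT_{\bar\gamma}\in\operatorname{supp}\hat f}\hat f(nT_{\bar\gamma})\,\overline{\chi(g_\gamma^n)}\,e^{inS_{\bar\gamma}/h}\,\frac{T_{\bar\gamma}\,e^{i\frac\pi2\sigma_{\bar\gamma,n}}}{2\pi\,|\det(P_{\bar\gamma}^n-I)|^{1/2}}+O(h),
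$$

*with $\sigma_{\bar\gamma,n}\in\mathbb Z$.*

It takes no more work to treat clean flows. Call a zero of a smooth map $\Psi$ *clean* if it lies on a submanifold of zeros of dimension $\dim\ker d\Psi$. Apply the implicit function theorem to a maximal set of components of $\Psi$ with independent differentials. It shows that this submanifold is locally the whole zero set. So the clean zeros form a manifold, open in the zero set, with tangent spaces $\ker d\Psi$. A compact set of clean zeros meets only finitely many of its connected components.

For $|t|<t_*$ and $z$ in the interior of $K$, put

$$
\Psi_g(t,z)=\big(E-H(z),\ J(M_g\Phi_tz-z)\big)\in\mathbb R^{1+2d}.
$$

**Theorem 2** (compare [Ca, Theorem 4.4]). *Suppose that every zero of $\Psi_g$ with $t\in\operatorname{supp}\hat f$ is clean. Let $Y$ run over the components of the manifold of clean zeros that contain such a point. Then*

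$$
I_g(h)\sim\frac1{2\pi}\sum_Y(2\pi h)^{\frac{1-\dim Y}2}\,e^{iS_Y/h}\,e^{i\frac\pi4m_Y}\sum_{k\ge0}h^kc_{k,Y}(\hat f),
\qquad
c_{0,Y}(\hat f)=\psi(E)\int_Y\frac{\hat f(t)\,d\mathrm{vol}_Y}{|\det(d\Psi_g+\Pi)|^{1/2}} .
$$

*Here $\Pi$ is the orthogonal projector onto $TY$, and $S_Y=\int_0^tp_s\cdot\dot q_s\,ds$ is constant on $Y$. Each $c_{k,Y}(\hat f)$ is a finite sum of integrals of derivatives $\hat f^{(l)}(t)$ against smooth densities on $Y$. The integer $m_Y$ has the parity of $1-\dim Y$. It is unchanged when $(g,Y)$ is replaced by $(\kappa g\kappa^{-1},M_\kappa Y)$ with $\kappa\in G$.*

## 2. Earlier proofs, and what is new

Without symmetry the formula is Gutzwiller's [Gu]. The first rigorous trace formulae of this type are due to Colin de Verdière, Chazarain, and Duistermaat–Guillemin; see [CdV] for the history. The main existing proofs use one of the following:

* the global calculus of Fourier integral operators [DG, Me, PU], applied with symmetry in [GU];
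* propagation of coherent states [CRR];
* a Grushin problem and the quantum monodromy operator [SZ].

The closest proof to ours is that of Colin de Verdière [CdV], for the Laplacian without symmetry. It also avoids the global calculus, and it uses the metaplectic representation as a computational tool. Moy [Mo], who reaches logarithmic times for Anosov flows, composes short-time WKB approximations using adapted coordinates and metaplectic operators.

The formula with a finite group comes from the physics literature [Rb, La]. Theorem 1 is due to Cassanas [Ca], who follows [CRR]. Weich's extension to compact groups [We] starts from Cassanas's oscillatory integral.

**The contribution here is the proof, specifically the argument of §5.** One change of variables identifies the critical set, shows that it is clean, and evaluates the leading coefficient. It does so for every Hamiltonian, group element and clean component at once. The proof uses no complex phase, metaplectic operator, Maslov bundle, normal form, or composition theorem for Fourier integral operators. The table compares it with [Ca].

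| In [Ca] | Here |
|---|---|
| Combescure–Robert propagation theorem | One short-time WKB step, proved in §4 |
| Gaussian moments and cancellation of half-integer powers | Only integer powers occur in the amplitude |
| Complex phase and a Siegel half-space estimate | A real phase |
| Explicit Hessian, its kernel, and Combescure's matrix lemma | The triangular identity (9) |
| An adaptation of the cylinder theorem | The implicit function theorem |

Several ingredients are classical. Time slicing is Feynman's idea. Discrete actions in mixed variables go back to Chaperon [Ch] and Robbin–Salamon [RS]. Identities between Hessians of actions and monodromy matrices are known as Hill formulae [BT], and (10) below is of this kind. Canonical densities on clean fixed-point sets appear in [DG]. We do not use any result from these four works.

## 3. Three standard tools

The proofs in [Ca, CRR] also use these tools, with complex phases in (B) and (C). None of the three involves the time evolution.

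If an operator $A$ has kernel $(2\pi h)^{-d}\int u(x,\eta)e^{-ix'\cdot\eta/h}d\eta$, then Plancherel's theorem gives its Hilbert–Schmidt norm:

$$
\|A\|_{HS}=(2\pi h)^{-d/2}\|u\|_{L^2}.\tag{2}
$$

The choice $u=e^{ix\cdot\eta/h}b(x,\eta)$ gives $A=b(x,hD)$.

**(A) Functional calculus** [HR, Ro]. *For small $h$, $\hat H$ is essentially self-adjoint on $\mathcal S(\mathbb R^d)$. If $\rho\in C_c^\infty(]E-\delta,E+\delta[)$, then $\rho(\hat H)$ is of trace class. There are smooth $b_k$ supported in $K$, with $b_0=\rho\circ H$, such that for all $L$*

$$
\Big\|\rho(\hat H)-\sum_{k<L}h^kb_k(x,hD)\Big\|_{HS}=O(h^{L-d}).
$$

The usual statement has Weyl symbols and the trace norm. To pass to left symbols, apply $e^{\frac{ih}2D_x\cdot D_\xi}$, expand this Fourier multiplier in $L^2$, and use (2).

**(B) Action on a WKB function** (see [Ro, Zw]). *Let $\varphi$ be real, with all derivatives of positive order bounded, and let $a\in C_c^\infty(\mathbb R^d)$. There are differential operators $R_l$, depending smoothly on $\varphi$, such that*

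$$
e^{-i\varphi/h}\hat H(e^{i\varphi/h}a)=\sum_{l\le L}h^lR_la+O_{L^2}(h^{L+1}),
$$

*uniformly for bounded families of $\varphi$ and $a$. With $V(x)=\partial_\xi H(x,\nabla\varphi(x))$,*

$$
R_0=H(x,\nabla\varphi),\qquad iR_1=V\cdot\nabla+\tfrac12\operatorname{div}V .
$$

Indeed, a shift of $\xi$ in the Weyl integral shows that $e^{-i\varphi/h}\hat He^{i\varphi/h}$ has the amplitude

$$
c(x,x',\xi)=H\Big(\tfrac{x+x'}2,\ \xi+\int_0^1\nabla\varphi(x'+\tau(x-x'))\,d\tau\Big).
$$

The usual expansion then gives $R_la=\frac1{l!}(-i\partial_{x'}\cdot\partial_\xi)^l\big(c\,a(x')\big)\big|_{x'=x,\,\xi=0}$.

**(C) Real stationary phase** ([Hö, §7.7], applied in the normal variables). *Let $\Theta$ be smooth and real on an open subset of $\mathbb R^m$, and let $a$ be smooth with compact support there. Suppose all zeros of $\nabla\Theta$ in $\operatorname{supp}a$ are clean. Then*

$$
\int e^{i\Theta/h}a\ \sim\ \sum_Z(2\pi h)^{\frac{m-\dim Z}2}e^{i\Theta(Z)/h}e^{i\frac\pi4\operatorname{sgn}Q}\sum_{k\ge0}h^k\int_Z\frac{\mathcal D_ka\ d\mathrm{vol}_Z}{|\det Q_\perp|^{1/2}} .
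$$

*Here $Z$ runs over the components of the clean critical set that meet $\operatorname{supp}a$. The matrix $Q$ is the Hessian of $\Theta$, and $Q_\perp$ is its restriction to $(TZ)^\perp$. The $\mathcal D_k$ are differential operators, with $\mathcal D_0=1$.*

## 4. One short step

Multiply $H$ by a $G$-invariant cutoff to obtain $H_0\in C_c^\infty(\mathbb R^{2d})$ equal to $H$ near $K$. From now on $\Phi_t$ and $\Psi_g$ are formed with $H_0$. This changes nothing over the invariant set $K$. The operator $\hat H$ is not modified.

Write $\Phi_s(y,\eta)=(x,\xi)$. There is $\varepsilon>0$ such that $\|\partial x/\partial y-I\|\le\frac12$ everywhere for $|s|\le\varepsilon$. For such $s$ and every $\eta$, the map $y\mapsto x$ is a diffeomorphism of $\mathbb R^d$. We may therefore regard $y$ and $\xi$ as functions of $(s,x,\eta)$. Set

$$
\Delta(s,x,\eta)=\det\frac{\partial y}{\partial x}>0,\qquad
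\phi(s,x,\eta)=y\cdot\eta+\int_0^s(p_\tau\cdot\dot q_\tau-H_0)\,d\tau ,
$$

where the integral is along the trajectory starting at $(y,\eta)$. By the first variation formula, the integral has differential $\xi\cdot dx-\eta\cdot dy-H_0\,ds$. Hence

$$
d\phi=\xi\cdot dx+y\cdot d\eta-H_0(y,\eta)\,ds .\tag{3}
$$

Also $\phi-x\cdot\eta$ has compact support and vanishes at $s=0$.

**Lemma 3.** *Let $\rho$ be as in (A). There are smooth $a_k(s,x,\eta)$, supported where $(y,\eta)\in K$, with $a_0=\rho(H(y,\eta))\,\Delta^{1/2}$, and with the following property. For each $L$, the operator $A(s)$ with kernel*

$$
(2\pi h)^{-d}\int e^{\frac ih(\phi(s,x,\eta)-x'\cdot\eta)}\sum_{k<L}h^ka_k(s,x,\eta)\,d\eta
$$

*satisfies $\|U(s)\rho(\hat H)-A(s)\|_{HS}=O(h^{L-d})$, uniformly for $|s|\le\varepsilon$.*

*Proof.* Put $u=e^{i\phi/h}\sum_{k<L}h^ka_k$, and expand $(-ih\partial_s+\hat H)u$ by (B). Near the set where $(y,\eta)\in K$, formula (3) gives $\partial_s\phi+R_0=0$.

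On that set, $\partial_s+V\cdot\nabla$ is the derivative $\frac d{ds}$ at fixed $(y,\eta)$. Liouville's formula reads $\frac d{ds}\Delta^{-1}=(\operatorname{div}V)\Delta^{-1}$. So the coefficient of $h^{k+1}$ vanishes if

$$
\frac d{ds}\big(\Delta^{-1/2}a_k\big)=-i\,\Delta^{-1/2}\sum_{l=2}^{k+1}R_l\,a_{k+1-l}.
$$

Integrate these equations successively, with $a_k=b_k$ at $s=0$. This gives the stated $a_0$. The support condition persists because the $R_l$ are differential operators.

Now $(-ih\partial_s+\hat H)u=O(h^{L+1})$ in $L^2(dx)$, uniformly in $s$ and $\eta$, and $u=0$ for $\eta$ outside a compact set. Duhamel's formula gives $u(s)-U(s)u(0)=O(h^L)$ in $L^2(dx\,d\eta)$. By (2), $\|A(s)-U(s)A(0)\|_{HS}=O(h^{L-d/2})$. Finally $A(0)=\sum_{k<L}h^kb_k(x,hD)$, so (A) finishes the proof. ∎

## 5. Proof of Theorem 2

### Step 1. The trace as an integral

Fix an integer $N\ge2$ with $N\varepsilon\ge t_*$, and write $s=t/N$. Let $\rho_0=\psi$, and let $\rho_1,\dots,\rho_{N-1}$ be cutoffs as in (A), equal to $1$ on $\operatorname{supp}\psi$. Fourier inversion gives

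$$
I_g(h)=\frac1{2\pi}\int\hat f(t)\,e^{itE/h}\operatorname{Tr}\Big(\tilde M_g\,U(s)\rho_{N-1}(\hat H)\cdots U(s)\rho_0(\hat H)\Big)\,dt .
$$

Replace each factor by its approximation from Lemma 3, with $L\ge d$. The factors and their approximations have Hilbert–Schmidt norm $O(h^{-d/2})$. Since $N\geq2$ and $\|A_1A_2\|_{\rm tr}\le\|A_1\|_{HS}\|A_2\|_{HS}$, the trace changes by $O(h^{L-Nd})$.

The trace of the new product is the cyclic integral of the kernels. Write $w=(w_0,\dots,w_{N-1})$ with $w_j=(x_j,\eta_j)$, and put $x_N:=g^{-1}x_0$. We obtain

$$
I_g(h)=\frac{(2\pi h)^{-Nd}}{2\pi}\int e^{i\Theta(t,w)/h}\,\hat f(t)\sum_{k<L}h^k\alpha_k(t,w)\,dt\,dw+O(h^{L-Nd}),\tag{4}
$$

$$
\Theta(t,w)=Et+\sum_{j=0}^{N-1}\big(\phi(s,x_{j+1},\eta_j)-x_j\cdot\eta_j\big).\tag{5}
$$

Here $\sum h^k\alpha_k$ is the product of the $N$ amplitudes, evaluated at the points $(s,x_{j+1},\eta_j)$. Each $\hat f\alpha_k$ has compact support. As $N$ is fixed and $L$ is arbitrary, the error in (4) is harmless.

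### Step 2. The jumps as coordinates

A point $(t,w)$ describes a broken trajectory. Its $j$-th arc is determined by $(s,x_{j+1},\eta_j)$. That arc runs from $z_j=(y_j,\eta_j)$ to $\Phi_sz_j=(x_{j+1},\xi_{j+1})$. The $\alpha_k$ are supported where all $z_j\in K$. By (3),

$$
\partial_{\eta_j}\Theta=y_j-x_j,\qquad
\partial_{x_j}\Theta=\xi_j-\eta_j\quad(j\ge1),\qquad
\partial_{x_0}\Theta={}^tg^{-1}\xi_N-\eta_0 .
$$

So the gradient in $w$ consists of the jumps between consecutive arcs, rotated by $J$:

$$
\begin{gathered}
\nabla\Theta=\Big(E-\frac1N\sum_jH_0(z_j),\ r_0,\ r_1,\dots,r_{N-1}\Big),\\
r_0=J(M_g\Phi_sz_{N-1}-z_0),\qquad r_j=J(\Phi_sz_{j-1}-z_j)\quad(j\ge1).
\end{gathered}\tag{6}
$$

Take the starting point and the interior jumps as new coordinates:

$$
\beta(t,w)=(t,z_0,r),\qquad r=(r_1,\dots,r_{N-1}),\qquad B=d\beta .
$$

For fixed $t$, the map $\beta$ is the composite of three diffeomorphisms:

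1. Replace $x_0$ by $x_N=g^{-1}x_0$. The Jacobian is $\pm1$.
2. Replace each $x_{j+1}$ by $y_j$. The Jacobian is $\pm\prod_j\Delta(s,x_{j+1},\eta_j)$.
3. Replace $z_j$ by $r_j$ for $j\ge1$. This map is triangular with diagonal blocks $-J$, so its Jacobian is $1$.

Comparing with Lemma 3, we find

$$
\alpha_0=|\det B|^{1/2}\prod_j\rho_j(H(z_j)).\tag{7}
$$

When $r=0$ we have $z_j=\Phi_{js}z_0$, and the first two entries in (6) are exactly $\Psi_g(t,z_0)$. Therefore

$$
(\nabla\Theta)\circ\beta^{-1}(t,z_0,r)=\big(\Psi_g(t,z_0)+O(|r|),\ r\big).\tag{8}
$$

### Step 3. The critical set

By (8), the critical points are given by $r=0$ and $\Psi_g(t,z_0)=0$. At such a point $y_j=x_j$, that is, $w_j=z_j$. So the critical points with $z_0\in K$ are the points

$$
\iota(t,z)=(t,\,z,\,\Phi_sz,\dots,\Phi_{(N-1)s}z),\qquad z\in\Sigma_E,\quad M_g\Phi_tz=z .
$$

At these points (5) reduces to $\int_0^tp_\tau\cdot\dot q_\tau\,d\tau$, and (7) reduces to $\psi(E)|\det B|^{1/2}$. Differentiating (8) gives the Hessian there:

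$$
Q=\begin{pmatrix}D&*\\0&I\end{pmatrix}B,\qquad D=d\Psi_g(t,z).\tag{9}
$$

Thus $\dim\ker Q=\dim\ker D$, and $\iota$ matches clean zeros of $\Psi_g$ with clean zeros of $\nabla\Theta$.

We can therefore apply (C) to (4), with $m=1+2Nd$ and $Z=\iota(Y)$. This gives the expansion in Theorem 2, with $S_Y=\Theta(Z)$ and $m_Y=\operatorname{sgn}Q$, and with coefficients of the stated form.

The signature has the parity of the rank $1+2Nd-\dim Y$. Moreover, $\phi(s,\cdot)$ is $G$-invariant. So applying $M_\kappa$ to every $w_j$ carries the phase (5) for $g$ to the phase for $\kappa g\kappa^{-1}$, and this preserves the signature.

### Step 4. The leading coefficient

Work at a point $\iota(t,z)\in Z$. Let $\ell:\mathbb R^m\to TY$ take the first $1+2d$ coordinates and then apply $\Pi$. Thus $\ell^*\ell=\operatorname{diag}(\Pi,0)$.

Both $\iota(t,z)$ and $\beta(\iota(t,z))$ begin with $(t,z)$. Hence $\ell$ and $\ell B$ have the same restriction to $TZ$, namely $\lambda=(d\iota)^{-1}:TZ\to TY$. In the splitting $\mathbb R^m=TZ\oplus(TZ)^\perp$, write

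$$
\ell=(\lambda\ \ \mu),\qquad \ell B=(\lambda\ \ \mu'),\qquad Q=\operatorname{diag}(0,Q_\perp).
$$

We can now factor one matrix in two ways, using (9) on the left and this splitting on the right:

$$
\begin{pmatrix}D+\Pi&*\\0&I\end{pmatrix}B\;=\;Q+\ell^*\ell B\;=\;\begin{pmatrix}\lambda^*&0\\\mu^*&I\end{pmatrix}\begin{pmatrix}\lambda&\mu'\\0&Q_\perp\end{pmatrix}.
$$

Taking determinants in orthonormal bases gives

$$
|\det(D+\Pi)|\,|\det B|=|\det\lambda|^2\,|\det Q_\perp| .\tag{10}
$$

In particular $D+\Pi$ is invertible. Since $d\mathrm{vol}_Y=|\det\lambda|\,d\mathrm{vol}_Z$, the leading integrand in (C) is

$$
\hat f(t)\,\psi(E)\,\frac{|\det B|^{1/2}\,d\mathrm{vol}_Z}{|\det Q_\perp|^{1/2}}
=\hat f(t)\,\psi(E)\,\frac{d\mathrm{vol}_Y}{|\det(D+\Pi)|^{1/2}} .
$$

This proves Theorem 2. ∎

## 6. Proof of Theorem 1

**(a)** Let $(\gamma,g,t)$ be a closed triple and $z\in\gamma$. Put $\nu=\nabla H(z)$, $v=J\nu$, $F=d(M_g\Phi_t)(z)$ and $P=P_{\gamma,g,t}$. Write $\mathbb R^{1+2d}=\mathbb Re\oplus\mathbb R^{2d}$, where $e$ is the unit vector in the $t$-direction. Since $Jv=-\nu$, the differential $D=d\Psi_g(t,z)$ is

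$$
D(\tau e+\zeta)=-(\nu\cdot\zeta)\,e-\tau\nu+J(F-I)\zeta .
$$

The subspace $W=\{v,\nu\}^\perp\subset\mathbb R^{2d}$ is $J$-invariant, and we identify it with $T_z\Sigma_E/\mathbb Rv$. We have $Fv=v$, and $F\zeta\in P\zeta+\mathbb Rv$ for $\zeta\in W$. Let $\Pi$ be the orthogonal projector onto $\mathbb Rv$. Then $D+\Pi$ acts by

$$
v\mapsto v,\qquad e\mapsto-\nu,\qquad W\ni\zeta\mapsto J(P-I)\zeta\pmod{\mathbb R\nu},\qquad \nu\mapsto-|\nu|^2e\pmod{\mathbb R^{2d}} .
$$

Order the source as $(v,e,W,\nu)$ and the target as $(v,\nu,W,e)$. The matrix is then block triangular, so

$$
|\det(D+\Pi)|=|\nu|^2\,|\det(P-I)|\neq0 .\tag{11}
$$

Since $\Pi$ has rank one and $Dv=0$, it follows that $\dim\ker D=1$. The point $(t,z)$ lies on the circle of zeros $\{t\}\times\gamma$, so it is clean. Theorem 2 therefore applies. Its components $Y$ are exactly these circles, and there are finitely many of them.

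Since $\dim Y=1$, the number $\sigma_{\gamma,g,t}=m_Y/2$ is an integer. Since $t$ is constant on $Y$, each $c_{k,Y}$ is a distribution supported in $\{t\}$. The orbit has speed $|\nu|$, so $\int_Y|\nu|^{-1}d\mathrm{vol}_Y=T_\gamma$. By (11),

$$
c_{0,Y}(\hat f)=\psi(E)\,\hat f(t)\,T_\gamma\,|\det(P-I)|^{-1/2}.
$$

Summing over $g$ in (1) proves (a).

**(b)** The projection $\Sigma_E\to\Sigma_E/G$ is a covering of degree $|G|$ that intertwines the flows. By freeness, the closed triples are exactly the triples $(\gamma,g_\gamma^n,nT_{\bar\gamma})$, where $\gamma$ lifts a periodic orbit $\bar\gamma$ and $nT_{\bar\gamma}\in\operatorname{supp}\hat f$.

The differential of the projection conjugates the Poincaré map of such a triple to $P_{\bar\gamma}^n$, so (a) applies. The action of the triple is $nS_{\bar\gamma}$, because $p\cdot dq$ is $G$-invariant.

The other lifts of $\bar\gamma$ are the orbits $M_\kappa\gamma$, and $g_{M_\kappa\gamma}=\kappa g_\gamma\kappa^{-1}$. Hence $\chi(g_\gamma^n)$ does not depend on the lift. By the last assertion of Theorem 2, neither does the integer $\sigma$. Finally, the covering has degree $|G|$ and preserves time, so

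$$
\sum_{\gamma\text{ lifting }\bar\gamma}T_\gamma=|G|\,T_{\bar\gamma}.
$$

This cancels the factor $1/|G|$ in (a) and proves (b). ∎

## 7. Two complements

**The phase factor does not depend on the choices.** For given $N$, the Hessian $Q$ depends only on $g$ and on $H$ near $\Sigma_E$. To compare different $N$, let $b$ be smooth and supported in $K$. Lemma 3 holds, with the same proof, for $b(x,hD)$ in place of $\rho(\hat H)$. Use this operator as the factor $j=0$ in Step 1, and take $\rho_1=\psi$.

We obtain Theorem 2 for $\operatorname{Tr}\big(\tilde M_g\psi(\hat H)f(\frac{E-\hat H}h)\,b(x,hD)\big)$, with an extra factor $b(z)$ in the integral $c_{0,Y}$. This trace does not involve $N$. Choose $\psi(E)=1$, and let $\hat f(t)b(z)$ be a nonnegative bump at one point of $Y$. Then $Y$ alone contributes, so $e^{i\pi m_Y/4}$ is independent of $N$. In particular $\sigma_{\bar\gamma,n}\bmod4$ depends only on $\bar\gamma$ and $n$.

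**The Weyl term.** Theorem 2 allows $0\in\operatorname{supp}\hat f$. Choose linear coordinates in which $G$ is orthogonal. Let $n_g=\dim\ker(g-I)$, and let $\delta_g$ be the absolute value of the determinant of $I-g$ on $\ker(g-I)^\perp$.

At a point of $\Sigma_E\cap\operatorname{Fix}M_g$, the vector $\nu$ lies in $\operatorname{Fix}M_g$. So the zeros with $t=0$ form a manifold of dimension $2n_g-1$. The map $D$ sends $e\mapsto-\nu$ and $\nu\mapsto-|\nu|^2e$, and it equals $J(M_g-I)$ on $(\operatorname{Fix}M_g)^\perp$. Hence these zeros are clean, and $|\det(D+\Pi)|=|\nu|^2\delta_g^2$.

The restriction of $Q$ to the hyperplane $t=0$ is the Hessian of $\sum_j(x_{j+1}-x_j)\cdot\eta_j$. This form is odd in $\eta$, so its signature is zero. Its rank is $2Nd-2n_g=\operatorname{rank}Q-2$. Adding one variable raises each index of inertia by at most one, so $m_Y=0$. The leading contribution of $t=0$ to $I_g(h)$ is therefore

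$$
\frac{h^{1-n_g}\,\psi(E)\,\hat f(0)}{(2\pi)^{n_g}\,\delta_g}\int_{\Sigma_E\cap\operatorname{Fix}M_g}\frac{d\mathrm{vol}}{|\nabla H|},
$$

in agreement with [Ca, Theorem 4.5].
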